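# Rigidity of Hilbert modular surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, with finitely many exceptions, the Baily–Borel compactification of a Hilbert modular surface of principal level is rigid, although each of its cusps deforms. Quotient singularities, which occur only for levels of norm at most three, are kept fixed. At level one the surface is never infinitesimally rigid, and so its deformation space is a non-reduced point for every large discriminant. The proof rests on a second-order obstruction for deformations of cusps and on the Petersson formula in weight $(4,2)$.

## 1. Introduction

### 1.1. Context and overview

Matsushima and Shimura [MS] proved that compact irreducible quotients of a product of at least two upper half-planes are rigid. The basic non-compact quotients are the Hilbert modular varieties, which become projective after adding finitely many cusps. In dimension at least three, Freitag and Kiehl [FK] showed that the cusps are rigid singularities. Surfaces behave differently. Every two-dimensional cusp has non-trivial deformations [Ka], and the smoothable ones are characterized by a conjecture of Looijenga [Lo], proved in [GHK] and again in [En]. In this paper we ask whether these local deformations extend to the Hilbert modular surface.

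Let $K$ be a real quadratic field with ring of integers $\mathcal O$ and discriminant $D$. For a non-zero ideal $\mathfrak n\subset\mathcal O$, let $\Gamma(\mathfrak n)\subset \mathrm{SL}_2(\mathcal O)$ be the principal congruence subgroup, and let $X=X_K(\mathfrak n)$ be the Baily–Borel compactification of $Y=\Gamma(\mathfrak n)\backslash\mathbb H^2$. If $N\mathfrak n\ge 4$, the cusps are the only singularities of $X$, and we denote by $\mathrm{Def}(X)$ the Kuranishi space of $X$. If $N\mathfrak n\le3$, there may also be quotient singularities, and $\mathrm{Def}(X)$ denotes the subspace of the Kuranishi space over which these deform trivially. We call $X$ *rigid* if $\mathrm{Def}(X)$ has dimension zero, and *infinitesimally rigid* if it is a reduced point.

Rigidity can fail. By Hirzebruch [Hi], the surface $X_{\mathbb Q(\sqrt5)}(\sqrt5)$ is a double plane branched along a curve of degree ten, and so it is smoothable. Our main result, Theorem 5.4, shows that this is exceptional.

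**Theorem A.** *The surface $X_K(\mathfrak n)$ is rigid for all but finitely many pairs $(K,\mathfrak n)$. Moreover, there is an absolute constant $n_0$ such that $X_K(\mathfrak n)$ is infinitesimally rigid whenever $N\mathfrak n\ge n_0$.*

The first statement cannot be proved by a tangent space calculation, because of Theorem 5.3:

**Theorem B.** *For every real quadratic field $K$, the surface $X_K(\mathcal O)$ is not infinitesimally rigid.*

We do not determine the finite set of exceptions in Theorem A, and we do not treat deformations that change the quotient singularities.

### 1.2. Motivation from modular forms

A first-order deformation of a cusp is given by a vector field with finitely many Fourier modes of totally negative frequency. It plays the role of a principal part. As in the Mittag-Leffler problem, a collection of principal parts is realized globally exactly when its residues against certain holomorphic forms vanish. Here these are the cusp forms of weights $(4,2)$ and $(2,4)$. A deformation of $X$ therefore gives a linear relation among the low Fourier coefficients of such forms.

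There are far more cusp forms than low coefficients, so one might expect no relation. At level one this is false. Since $\mathrm{SL}_2(\mathbb Z)$ has no cusp form of weight $6$, $8$ or $10$, every form of weight $(4,2)$ vanishes to order three along the diagonal of $\mathbb H^2$. We show that the resulting first-order deformations are obstructed at the cusp, and that no relation survives this obstruction.

### 1.3. Outline of the paper

In §2 we index first-order deformations of a cusp by totally positive lattice vectors, called weights, and we attach a lattice width to each weight. In §3 we show that only weights of bounded width occur. Those of large norm are of two kinds, which we call ray type and edge type. Theorem 3.6 shows that a deformation which extends to second order involves no weight of edge type and large norm.

In §4 we study relations among Fourier coefficients. The Petersson formula excludes relations among weights of small norm. Along a ray, it shows that a relation is approximately an analytic function of the position. This function vanishes on an interval, and we deduce in Theorem 4.4 that the relation is zero. Theorems A and B follow in §5.

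### 1.4. Related work

The description of the cohomology of a punctured cusp by Fourier series is due to Freitag–Kiehl [FK]. Behnke [Be] and Nakamura [Na] used it to compute first-order deformations of cusps. We prove a coarser statement, in a form that also applies to second order. Our second-order formula can be read as a sum over broken lines with two bends, in the sense of [GHK]. The resulting equations resemble those of Pinkham [Pi] for cones over rational normal curves.

Poincaré series and the Petersson formula for Hilbert modular forms are treated in [Gu, Tr]. Their use for proving independence of Fourier coefficients is standard; see for instance [Va]. Here the field varies, and at bounded level the Kloosterman term has the same size as the diagonal term.

For the role of smoothable cusps in the moduli of stable surfaces, see [Ha, §11]. Compact complex manifolds which are rigid but not infinitesimally rigid were constructed by Bauer–Pignatelli [BP]. We are not aware of an earlier result deciding the rigidity of $X_K(\mathfrak n)$ for infinitely many fields.

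## 2. Hilbert modular surfaces and their cusps

We recall the structure of the cusps in §2.1 and their cohomology in §2.2. The estimates on lattice points used later are collected in §2.3.

We embed $K$ in $\mathbb R^2$ by $x\mapsto(x_1,x_2)$, and we write $\mathfrak d=(\sqrt D)$. The number of divisors of an integer or ideal is denoted by $\tau$. Constants implied by $\ll$ and $O$ are absolute unless stated otherwise.

### 2.1. Cusps

We refer to [vdG] for the following facts. For each ideal class, fix a representative $\mathfrak a$ and a matrix $g_{\mathfrak a}\in\mathrm{SL}_2(K)$ with first column in $\mathfrak a$ and second column in $\mathfrak a^{-1}$. We take $g_{\mathcal O}=1$. Every cusp of $X$ has the form $gg_{\mathfrak a}\infty$ with $g\in\mathrm{SL}_2(\mathcal O)$. In the corresponding coordinates $z_j=x_j+iy_j$, it has punctured neighborhoods
$$U=\{y_1y_2>R\}/(M\rtimes V),\qquad M=\mathfrak n\mathfrak a^{-2},\qquad V=\{u^2: u\in\mathcal O^\times,\ u\equiv1 \bmod\mathfrak n\}.$$
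We increase $R$ freely. Let $\varepsilon$ be the generator of $V$ with $\varepsilon_1>1$.

The trace $t$ of an elliptic element of $\Gamma(\mathfrak n)$ satisfies $t-2\in\mathfrak n^2$ and $0<|N(t-2)|<16$. Hence $Y$ is smooth if $N\mathfrak n\geq4$.

**Lemma 2.1.** *We have $\varepsilon_1\ge\max(D/4,\sqrt D\,N\mathfrak n/8)$.*

*Proof.* Write $\varepsilon=u^2$ with $u\equiv1\bmod\mathfrak n$. Since $u_1-u_2$ is a non-zero multiple of $\sqrt D$, we have $|u_1|\ge\sqrt D-1\ge\sqrt D/2$. Moreover $N\mathfrak n\le|N(u-1)|\le4|u_1|$. ∎

In particular, the inequality
$$\varepsilon_1\ge300\sqrt D\tag{2.1}$$
holds for all but finitely many $(K,\mathfrak n)$, and whenever $N\mathfrak n\ge2400$.

The dual lattice of $M$ is $\Lambda=\Lambda_{\mathfrak a}=\mathfrak n^{-1}\mathfrak a^2\mathfrak d^{-1}$. A *weight* is an element of the set $\Lambda^+$ of totally positive elements of $\Lambda$. For $0\ne w\in\Lambda$, set
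$$\mathfrak m_w=w\Lambda^{-1}\subset\mathcal O,\qquad n(w)=N\mathfrak m_w=\sqrt D\,|w_1w_2|/\Delta,$$
where $\Delta$ is the covolume of $\Lambda$. We write $\mu\wedge\nu=(\mu_1\nu_2-\mu_2\nu_1)/\Delta$, which is an integer for $\mu,\nu\in\Lambda$.

### 2.2. Cohomology of a punctured cusp

The cyclic cover $\widetilde U=\{y_1y_2>R\}/M$ of $U$ is a logarithmically convex Reinhardt domain, and so it is Stein. Its ring of functions $A$ consists of the convergent Laurent series in
$$z^\mu=\exp(2\pi i(\mu_1z_1+\mu_2z_2)),\qquad\mu\in\Lambda.$$
The deck group is generated by $\sigma:z^\mu\mapsto z^{\varepsilon\mu}$. Thus $H^1(U,\mathcal O_U)=A/(1-\sigma)A$, and similarly for the tangent sheaf $\Theta$.

For a linear form $b:\mathbb R^2\to\mathbb C$, define the vector field $\partial_b$ by $\partial_bz^\mu=b(\mu)z^\mu$. Consider a function $g=\sum g_\kappa z^\kappa$ and a vector field $\theta=\sum z^\kappa\partial_{\beta_\kappa}$ on $\widetilde U$. For weights $\lambda$ and $w$, put
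$$I_\lambda(g)=\sum_{m\in\mathbb Z}g_{-\varepsilon^m\lambda},\qquad I_0(g)=g_0,\qquad b_w=\sum_{m\in\mathbb Z}\beta_{-\varepsilon^mw}\circ\varepsilon^m .$$
We call the forms $b_w$ the *coefficients* of $\theta$. They satisfy $b_{\varepsilon w}\circ\varepsilon=b_w$, so the *support* $\{w:b_w\ne0\}$ is $V$-invariant. A linear form indexed by $w$ is measured by $\|b_w\|=|b_w(w_1,0)|+|b_w(0,w_2)|$.

**Lemma 2.2** (cf. [FK]). *The class of $g$ vanishes if and only if $I_\lambda(g)=0$ for all $\lambda\in\Lambda^+\cup\{0\}$. The class of $\theta$ vanishes if and only if all $b_w$ vanish. Moreover, $\sup_w n(w)\|b_w\|<\infty$.*

*Proof.* The series converge for arbitrarily large $y_1=y_2$. Hence their coefficients at totally negative $\kappa$ decay faster than any exponential in $|\kappa|$. This gives the convergence of the sums above and the last assertion. The sums clearly vanish on the image of $1-\sigma$.

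Conversely, suppose that they vanish. We invert $1-\sigma$ on four parts of the series.

On the terms with $\kappa_1>0$ and $\kappa_1\ge\kappa_2$, use $\sum_{m\ge0}\sigma^m$. On a given compact set, there is $c>0$ such that $|z^{\varepsilon^m\kappa}|\le|z^\kappa|\exp(-c\,\varepsilon_1^m\kappa_1)$ for all such $\kappa$ and all large $m$. The sum converges, since $\sum_m\varepsilon_1^m\exp(-c\,\varepsilon_1^m\kappa_1)$ is at most a constant times $1/\kappa_1$, and hence at most a constant times $|\kappa_2|$. On the terms with $\kappa_2>0$ and $\kappa_2>\kappa_1$, use $-\sum_{m<0}\sigma^m$ in the same way.

On the totally negative terms, these two formulas agree by assumption. Each coefficient of the solution is therefore a sum along half of an orbit, which we may take in the direction of increasing $|\kappa|$. These sums again decay faster than any exponential.

Finally, $1-\sigma$ is invertible on the vector fields $\partial_b$. ∎

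By Schlessinger [Sc], restriction to $U$ identifies the space $T^1$ of first-order deformations of the cusp with the space of classes $\theta\in H^1(U,\Theta)$ such that $\theta(g)=0$ in $H^1(U,\mathcal O_U)$ for every function $g$ at the cusp. Take $g=f_\mu:=\sum_mz^{\varepsilon^m\mu}$, and apply $I_0$ and $I_\lambda$. We find that the coefficients of $\theta\in T^1$ satisfy, for all weights $\mu,\lambda$,
$$b_\mu(\mu)=0,\qquad\sum_{m\in\mathbb Z}b_{\varepsilon^m\mu+\lambda}(\varepsilon^m\mu)=0.\tag{2.2}$$

### 2.3. Lattice width

For a weight $w$ and $0\ne v\in\Lambda$, set
$$\mathrm{wd}_v(w)=(|v_1|w_2+|v_2|w_1)/\Delta,\qquad \mathrm{wd}(w)=\min_v\mathrm{wd}_v(w).$$
Thus $\mathrm{wd}(w)$ is the lattice width of the rectangle $[0,w_1]\times[0,w_2]$. We call $w$ *narrow* if $\mathrm{wd}(w)<30$, and *wide* otherwise.

**Lemma 2.3.** *Let $w$ be a weight.*

*i) We have $\mathrm{wd}_v(w)^2\ge4n(v)n(w)/D$ and $\mathrm{wd}(w)^2\le2n(w)/\sqrt D$. In particular, $n(w)<225D$ if $w$ is narrow, and $n(w)\ge450\sqrt D$ if $w$ is wide.*

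*ii) If $w$ is wide, there is $\mu\in\Lambda$ with $\mu_1/w_1\in[0.3,0.4]$ and $\mu_2/w_2\in[0.6,0.7]$. Every linear form $b_w$ then satisfies $\|b_w\|\le10\max(|b_w(\mu)|,|b_w(w-\mu)|)$.*

*iii) If $w=\mu+\lambda$ with $\mu_j/w_j\in[\delta,1-\delta]$ for $j=1,2$, then $n(\varepsilon^m\mu+\lambda)\ge\delta^2\varepsilon_1^{|m|}n(w)$.*

*Proof.* Part i) follows from the inequality of arithmetic and geometric means and from Minkowski's theorem.

A plane convex body without interior lattice points has lattice width at most $1+2/\sqrt3<3$, by [Hu]. This gives $\mu$ in ii). In the coordinates $\mu_j/w_j$, the determinant of $\mu$ and $w-\mu$ has absolute value at least $0.2$, and so the inequality follows from Cramer's rule.

For iii), expand the product of the two coordinates. ∎

**Lemma 2.4.** *Let $w$ run over the weights in $\Lambda$ with $\mathrm{wd}(w)<60$, modulo squares of units. For every $\eta>0$ and every non-zero ideal $\mathfrak g\subset\mathcal O$,*
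$$\sum_{n(w)<\eta D}n(w)\ll\eta^{1/2}D^{3/2},\qquad\sum_{\mathfrak g\mid\mathfrak m_w}n(w)\ll N\mathfrak g^{-1/4}D^{3/2}.$$

*Proof.* Sort the weights by a primitive vector $v$ realizing the width, and write $n=n(v)$. Lemma 2.3 i) gives $n\le\sqrt D$ and $n(w)\ll D/n$. For each $n$ there are at most $4\tau(n)$ vectors $v$ modulo squares of units. Since $|v\wedge w|<60$, the weights attached to $v$ lie on boundedly many lines parallel to $v$. Since $0<w_1<60\Delta/|v_2|$, each line contains $O(\sqrt D/n)$ of them. The first sum is thus
$$\ll D^{3/2}\sum_n\frac{\tau(n)}n\min(\eta,1/n)\ll\eta^{1/2}D^{3/2}.$$

If two points of $\mathfrak g\Lambda$ differ by $kv\neq0$, then $k^2n\ge N\mathfrak g$. The second sum is thus
$$\ll\sum_{n\le\sqrt D}\tau(n)\frac Dn\Big(\sqrt{\frac{D}{n\,N\mathfrak g}}+1\Big)\ll N\mathfrak g^{-1/2}D^{3/2}+D^{5/4}.$$
It is empty unless $N\mathfrak g\ll D$, and so the result follows. ∎

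## 3. Infinitesimal deformations of cusps

In this section we assume (2.1), and we fix a first-order deformation $\theta\in T^1$ of a cusp, with coefficients $b_w$. We bound its support in §§3.1–3.2. The main result is Theorem 3.6, which restricts the support further when $\theta$ extends to second order.

### 3.1. First-order deformations

**Lemma 3.1.** *Let $B\ge0$, and let $(\ell_w)_{w\in\Lambda^+}$ be linear forms with $\sup n(w)\|\ell_w\|<\infty$. Suppose that $\sum_m\ell_{\varepsilon^m\mu+\lambda}(\varepsilon^m\mu)=0$ whenever $n(\mu),n(\lambda)\ge BD$. Then $\ell_w=0$ for $n(w)\ge\max(225,6B)D$.*

*Proof.* Let $C$ be the supremum of $n(w)\|\ell_w\|$ over these $w$. Each of them is wide. Choose $\mu$ as in Lemma 2.3 ii), and put $\lambda=w-\mu$. We have $n(\mu),n(\lambda)\ge0.18\,n(w)\geq BD$, so the equations for $(\mu,\lambda)$ and $(\lambda,\mu)$ hold. Isolating their terms with $m=0$ and using Lemma 2.3 ii)–iii), we obtain
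$$n(w)\|\ell_w\|\le10\sum_{m\ne0}\frac{C}{0.09\,\varepsilon_1^{|m|}}\le\frac C2 .$$
Hence $C=0$. ∎

**Proposition 3.2.** *The support of $\theta$ consists of narrow weights. In particular, it is finite modulo $V$.*

*Proof.* By (2.2) and Lemma 3.1, we have $b_w=0$ for $n(w)\ge225D$. Using (2.2) again, together with Lemma 2.3 iii), we deduce that
$$b_w(\mu)=0\quad\text{if } \mu\in\Lambda,\ \ \mu_j/w_j\in[\delta,1-\delta]\ \text{ and }\ \delta^2\varepsilon_1n(w)\ge225D.\tag{3.1}$$
If $w$ is wide, the last inequality holds with $\delta=0.3$, by (2.1) and Lemma 2.3 i). Then $b_w=0$ by Lemma 2.3 ii). ∎

### 3.2. Rays and edges

We say that a weight $w$ is of *ray type* if $w=kv$ for a primitive $v\in\Lambda^+$ with $\mathrm{wd}_v(w)<30$. We say that $w$ is of *edge type* if there is a primitive $v\in\Lambda$ with
$$v_1>0>v_2,\qquad\mathrm{wd}_v(w)<30,\qquad v\wedge w=1.$$
In the second case $v\wedge\mu\geq1$ for every weight $\mu$, and so $w$ lies on the boundary of the convex hull of $\Lambda^+$. In both cases we call $v$ the *direction* of $w$.

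For the rest of this section we fix $0<\eta\le1$, and we assume that $D$ is large enough in terms of $\eta$. If $n(w)\ge\eta D$ and $\mathrm{wd}_v(w)<30$, then
$$n(v)\le225/\eta,\qquad |v_j|/w_j\le30/(\eta\sqrt D).\tag{3.2}$$

**Lemma 3.3.** *Every $w$ in the support of $\theta$ with $n(w)\ge\eta D$ is of ray type or of edge type.*

*Proof.* Choose a primitive $v$ with $\mathrm{wd}_v(w)<30$. Let $h(\mu)=v\wedge\mu$, where the sign of $v$ is chosen so that $h(w)\ge0$. In the coordinates $s_j=\mu_j/w_j$ we have $h=A_1s_1+A_2s_2$, with
$$|A_1|+|A_2|<30,\qquad|A_1A_2|=n(v)n(w)/D\ge\eta.$$
If $h(w)=0$, then $w$ is of ray type. If $h(w)=1$ and $A_1A_2>0$, then $w$ is of edge type.

In the remaining cases, the line $h=1$ contains a point of the unit square at distance at least $\eta/1800$ from its boundary. Indeed, if $h(w)\ge2$, take $s_1=s_2=1/h(w)$. If $h(w)=1$ and, say, $A_1>0>A_2$, take $s_2=1/2$ and $s_1=1-|A_2|/(2A_1)$.

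By (3.2), the line then contains at least two lattice points with $s_j\in[\delta,1-\delta]$, where $\delta=\eta/3600$. These are linearly independent, and $b_w$ vanishes on both by (3.1). This contradicts $b_w\ne0$. ∎

**Lemma 3.4.** *Let $w$ be of edge type with direction $v$ and $n(w)\ge\eta D$. Let $\lambda=w+jv$ with $|j|\le2$. If $\nu$ lies in the support of $\theta$ and $\nu_i\ge\lambda_i/2$ for $i=1,2$, then $\nu_i\ll_\eta\lambda_i$ and $\nu-\lambda\in\mathbb Zv$.*

*Proof.* By (3.2) we have $n(\lambda)\ge\eta D/2$, and so $\eta D/8\le n(\nu)<225D$. This gives the first assertion.

Lemma 3.3, applied with $\eta/8$, provides a direction $v'$ for $\nu$. By (3.2), both $|v_i|$ and $|v'_i|$ are $O_\eta(\nu_i/\sqrt D)$. Hence $|v\wedge v'|\ll_\eta n(\nu)D^{-3/2}$, which is less than one. So $v'$ is parallel to $v$, and $\nu$ is of edge type with $v\wedge\nu=1=v\wedge\lambda$. ∎

### 3.3. Second-order deformations

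Let $H(x)$ be $1$, $\frac12$ or $0$ according as $x$ is positive, zero or negative. For weights $\mu,\lambda$, define the finite sum over ordered pairs of weights
$$Q(\mu,\lambda)=\sum_{\nu+\nu'=\mu+\lambda}\big(\mathbf 1_{\mu_1>\nu_1}-H(\nu_1'-\nu_1)\big)P_{\nu,\nu'}(\mu),\qquad P_{\nu,\nu'}(\mu)=b_\nu(\mu)\,b_{\nu'}(\mu-\nu).$$
Note that $P_{\nu,\nu'}(\mu)=0$ if $\mu_1=\nu_1$, since then $\mu=\nu$. A term can therefore be non-zero only if $\mu_1$ lies outside the closed interval between $\nu_1$ and $\nu'_1$. Equivalently, a non-zero term requires that $\nu,\nu'$ lie in the support and that
$$\min(\nu_1,\nu_1')>\min(\mu_1,\lambda_1).\tag{3.3}$$

**Lemma 3.5.** *Suppose that $\theta$ extends to a deformation of the cusp over $\mathbb C[t]/(t^3)$. Then there are linear forms $\ell_w$, with $\ell_w=0$ for $n(w)\ge2700D$, such that for all weights $\mu,\lambda$,*
$$\sum_{m\in\mathbb Z}\Big(\ell_{\varepsilon^m\mu+\lambda}(\varepsilon^m\mu)+Q(\varepsilon^m\mu,\lambda)\Big)=0.\tag{3.4}$$

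*Proof.* The induced deformation of the Stein manifold $\widetilde U$ is trivial. In a trivialization, the generator of the deck group acts by $\exp(t\theta+t^2\theta')\sigma$ for some vector field $\theta'$. Let $F$ be a set of representatives for the support of $\theta$ modulo $V$. By Lemma 2.2, we can choose the trivialization so that $\theta=\sum_{\nu\in F}z^{-\nu}\partial_{b_\nu}$. For $\nu$ in the support, define $r(\nu)\in\mathbb Z$ by $\nu\in\varepsilon^{r(\nu)}F$.

The function $f=f_\mu$ lifts to an invariant function $f+tf'+t^2f''$. This means that
$$(1-\sigma)f'=\theta f,\qquad(1-\sigma)f''=\theta f'-\tfrac12\theta^2f+\theta'f.\tag{3.5}$$
We will apply $I_\lambda$ to the second equation. Since $\theta\in T^1$, the result does not change if we add an invariant function to $f'$. So we may use the particular solution
$$f'=\sum_{\mu'\in V\mu}\ \sum_\nu\big(\mathbf 1_{\mu'_1>\nu_1}-\mathbf 1_{r(\nu)<0}\big)b_\nu(\mu')z^{\mu'-\nu}.$$
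To check convergence, note first that the pairs with $\mu'-\nu$ totally negative form finitely many $V$-orbits. By (2.2), their terms cancel for all but finitely many exponents. The remaining terms converge as in the proof of Lemma 2.2.

Only finitely many terms of $\theta f'$ and $\theta^2f$ have exponent in $-V\lambda$. Translating each of them by $V$ to the exponent $-\lambda$, we obtain from (3.5)
$$\sum_{\mu'\in V\mu}\Big(b'_{\mu'+\lambda}(\mu')+\sum_{\nu+\nu'=\mu'+\lambda}\big(\mathbf 1_{\mu_1'>\nu_1}-H(r(\nu')-r(\nu))\big)P_{\nu,\nu'}(\mu')\Big)=0,$$
where the $b'_w$ are the coefficients of $\theta'$.

The difference $H(r(\nu')-r(\nu))-H(\nu_1'-\nu_1)$ is antisymmetric in $(\nu,\nu')$, and it vanishes outside finitely many $V$-orbits of pairs. Moreover,
$$P_{\nu,\nu'}(\mu)-P_{\nu',\nu}(\mu)=b_\nu(\nu')b_{\nu'}(\mu)-b_{\nu'}(\nu)b_\nu(\mu)$$
is linear in $\mu$. Hence (3.4) holds for forms $\ell_w$ that differ from $b'_w$ by an equivariant family supported on finitely many orbits. In particular, $\sup n(w)\|\ell_w\|<\infty$.

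Finally, we claim that $Q(\mu,\lambda)=0$ if $n(\mu),n(\lambda)\ge450D$. Suppose that (3.3) holds with, say, $\lambda_1\le\mu_1$. One of $\nu,\nu'$ has second coordinate at least $\lambda_2/2$, and so it has norm at least $n(\lambda)/2\geq225D$. It is therefore not in the support, which proves the claim. Lemma 3.1 with $B=450$ now completes the proof. ∎

**Theorem 3.6.** *Let $0<\eta\le1$, and let $D$ be large enough in terms of $\eta$. If $\theta$ extends to a deformation over $\mathbb C[t]/(t^3)$, then every weight $w$ in its support with $n(w)\ge\eta D$ is of ray type.*

*Proof.* Suppose that $w$ is of edge type with direction $v$, and write $w^{j}=w+jv$. Let $\mu=w^p$ and $\lambda=w^q$ with $|p|,|q|\le2$. We first show that only $m=0$ contributes to (3.4). For $m\neq0$, the linear terms vanish by Lemma 2.3 iii) and Lemma 3.5.

Condition (3.3) is symmetric and $V$-invariant, so for the terms $Q$ it suffices to treat $m>0$. Put $\mu'=\varepsilon^m\mu$. Suppose that $\nu+\nu'=\mu'+\lambda$, with $\nu,\nu'$ in the support and $\nu_1,\nu_1'>\lambda_1$. We may assume that $\nu_2\ge\lambda_2/2$. By Lemma 3.4, we have $\nu_1\ll_\eta\lambda_1$, and $\nu-\lambda$ is a positive multiple of $v$.

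It follows that $\nu'=\mu'-(\nu-\lambda)$ satisfies $\nu_1'\ge\mu_1'/2$ and $\nu_2'>\mu_2'$. Lemma 3.4 applied to $\varepsilon^mw$ shows that $\nu-\lambda$ is also a multiple of $\varepsilon^mv$. This is impossible, as $v$ and $\varepsilon^mv$ are linearly independent.

Thus (3.4) reads $\ell_{w^p+w^q}(w^p)+Q(w^p,w^q)=0$. For fixed $p+q$, it says that $Q(w^p,w^q)$ is an affine function of $p$.

Since $v\wedge\nu\ge1$ for all weights $\nu$, every decomposition of $w^p+w^q$ into two weights has the form $w^i+w^j$. By (2.2) we can write $b_{w^j}(\mu)=a_j\,(w^j\wedge\mu)$ with $a_j\in\mathbb C$. Then $P_{w^i,w^j}(w^p)=(p-i)^2a_ia_j$. For $p+q=1$ we find
$$Q(w^{1},w^0)=Q(w^0,w^1)=0,\qquad Q(w^{-1},w^2)=-a_0a_1.$$
For $p+q=0$ we find
$$Q(w^0,w^0)=0,\qquad Q(w^{-1},w^1)=-\tfrac12a_0^2,\qquad Q(w^{-2},w^2)=-2a_0^2-a_{-1}a_1.$$
Both second differences vanish, and so
$$a_0a_1=0,\qquad a_0^2+a_{-1}a_1=0.$$
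Hence $a_0^3=0$, and $w$ is not in the support. We conclude by Lemma 3.3. ∎

## 4. Relations among Fourier coefficients

In §4.1 we turn a relation among Fourier coefficients of cusp forms of weight $(4,2)$ into a fixed point equation. We estimate this equation in §4.2, and we show in §4.3 that it has no non-zero solution with the support allowed by Theorem 3.6.

### 4.1. The Petersson formula

To keep the estimates uniform in the level, we use vector-valued forms. Let $G=\mathrm{SL}_2(\mathcal O)/\pm\Gamma(\mathfrak n)$, and let $\rho$ be its right regular representation on $E=\mathbb C^G$. A cusp form $f$ of weight $(k_1,k_2)=(4,2)$ for $\Gamma(\mathfrak n)$ is the same as an $E$-valued cusp form $F=(f|g)_{g\in G}$ with $F|\gamma=\rho(\gamma)F$ for all $\gamma\in\mathrm{SL}_2(\mathcal O)$.

Write $\psi(x)=\exp(2\pi i\,\mathrm{tr}\,x)$, and let $T_{\mathfrak a}$ be the group of translations $t_b$ with $b\in\mathfrak a^{-2}$. The coefficient of $z^w$ in $F|g_{\mathfrak a}$ lies in
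$$E_w=\{e\in E:\rho(g_{\mathfrak a}t_bg_{\mathfrak a}^{-1})e=\psi(wb)e\ \text{ for all }b\in\mathfrak a^{-2}\}.$$
Let $A_F(w)$ be this coefficient divided by $N\mathfrak a\,w_1^{3/2}w_2^{1/2}$, and let $\pi_w$ be the orthogonal projection onto $E_w$.

Fix a sector of $\mathbb R_{>0}^2$ which is a fundamental domain for the squares of units. Let $\mathcal W$ be the disjoint union over $\mathfrak a$ of the sets of weights of $\Lambda_{\mathfrak a}$ in this sector. A *relation* is a finitely supported family $x=(x_w)_{w\in\mathcal W}$, with $x_w\in E_w$, such that
$$\sum_w\langle A_F(w),x_w\rangle=0\quad\text{for all }F.$$

For $w\in\Lambda_{\mathfrak a}$, $w'\in\Lambda_{\mathfrak b}^+$ and $0\ne c\in\mathfrak{ab}$, define the Kloosterman sum
$$S(w,w';c)=\sum_\gamma\psi\Big(\frac{w'a+wd}c\Big)\,\pi_w\,\rho(g_{\mathfrak b}\gamma g_{\mathfrak a}^{-1})^{-1}\ :\ E_{w'}\to E_w .$$
Here $\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}$ runs over the double cosets in $T_{\mathfrak b}\backslash g_{\mathfrak b}^{-1}\mathrm{SL}_2(\mathcal O)g_{\mathfrak a}/T_{\mathfrak a}$ with lower left entry $c$. Put $\mathfrak c=c(\mathfrak{ab})^{-1}$. We write $\mathfrak c=\mathfrak c_1\mathfrak c_2$, where $\mathfrak c_1$ is the product of the primes that divide $\mathfrak c$ exactly once and do not divide $\mathfrak n$.

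**Lemma 4.1.** *We have $\|S(w,w';c)\|\le\tau(\mathfrak c_1)\,N(\mathfrak m_{w'}+\mathfrak c_1)^{1/2}\,N\mathfrak c_1^{1/2}\,N\mathfrak c_2$.*

*Proof.* The double cosets correspond to the generators $a$ of the $\mathcal O/\mathfrak c$-module $\mathfrak{ab}^{-1}/\mathfrak{cab}^{-1}$, with $d$ determined by $ad\equiv1\bmod\mathfrak c$. Group them by their class modulo $\mathfrak c_2$. There are at most $N\mathfrak c_2$ groups.

Within a group, the Chinese remainder theorem gives representatives whose entries are constant modulo a high power of $\mathfrak{nc}_2$. The factor involving $\rho$ is then constant. Up to a constant of modulus one, the sum of the phases is a product over $\mathfrak p\mid\mathfrak c_1$ of sums
$$\sum_{t\in(\mathcal O/\mathfrak p)^\times}\chi(t)\chi'(t^{-1}),$$
where $\chi,\chi'$ are additive characters, and $\chi$ is trivial only if $\mathfrak p\mid\mathfrak m_{w'}$. Such a sum has modulus at most $2\sqrt{N\mathfrak p}$ if $\chi\ne1$, by [We], and at most $N\mathfrak p$ in any case. ∎

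Set $\alpha_j=4\pi\sqrt{w_jw_j'}/|c_j|$. For a finitely supported family $x$, define
$$(\mathsf Kx)_w=\frac{4\pi^2}{\sqrt D}\sum_{w'\in\mathcal W}\ \sum_{c\in(\mathfrak{ab}\setminus0)/\pm1}\frac{J_3(\alpha_1)J_1(\alpha_2)}{N\mathfrak c}\,S(w,w';c)\,x_{w'},\tag{4.1}$$
where $J_1$ and $J_3$ are Bessel functions. The next statement is a form of the Petersson formula. We include the proof because the weight $(4,2)$ lies on the boundary of absolute convergence.

**Proposition 4.2.** *Every relation satisfies $x=\mathsf Kx$.*

*Proof.* In this proof, constants may depend on $K$, $\mathfrak n$ and $x$. For $0<s\le1$, consider the Poincaré series with Hecke's convergence factor,
$$\mathcal P_s=\sum_{w'}N\mathfrak b\,(w'_1)^{3/2}(w'_2)^{1/2}\sum_{\gamma\in\pm T_{\mathfrak b}\backslash g_{\mathfrak b}^{-1}\mathrm{SL}_2(\mathcal O)}\rho(g_{\mathfrak b}\gamma)^{-1}x_{w'}\,\big((y_1y_2)^sz^{w'}\big)\big|\gamma .$$
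After summing over units, it is dominated by Eisenstein series with parameter $1+s$, and so it converges.

Apply Poisson summation to the terms of $\mathcal P_s|g_{\mathfrak a}$ with $c\ne0$. The contribution of $w'$ to the frequency $\mu\in\Lambda_{\mathfrak a}$ is a constant times $\sum_cS(\mu,w';c)x_{w'}\,\mathcal I_1\mathcal I_2$, where
$$\mathcal I_j=\int_{\mathbb R}\Big(\frac{y_j}{c_j^2(\xi^2+y_j^2)}\Big)^s\big(c_j(\xi+iy_j)\big)^{-k_j}\exp\Big(-\frac{2\pi i\,w_j'}{c_j^2(\xi+iy_j)}-2\pi i\mu_j\xi\Big)d\xi .$$
Shift the contour by $\pm iy_j/2$. For $j=1$, use also $e^{-u}\ll\min(1,u^{-5/4})$. Uniformly for $0\le s\le1$ and $y_j$ bounded below, we get
$$|\mathcal I_1\mathcal I_2|\ll N\mathfrak c^{-2}\min(|c_1|^{-2},|c_1|^{1/2})\,e^{-\pi(|\mu_1|y_1+|\mu_2|y_2)} .$$
The minimum has bounded sum over the generators $c$ of a given ideal. By Lemma 4.1, the whole Fourier series therefore converges uniformly in $s$.

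So $\mathcal P_s$ tends to a limit $\mathcal P_0$ as $s\to0$, with uniform bounds on Siegel sets. At $s=0$, the integral $\mathcal I_j$ vanishes for $\mu_j\le0$. For $\mu_j>0$ it equals, by [Iw, Chapter 3],
$$2\pi i^{-k_j}|c_j|^{-1}(\mu_j/w_j')^{(k_j-1)/2}J_{k_j-1}\big(4\pi\sqrt{\mu_jw_j'}/|c_j|\big)e^{-2\pi\mu_jy_j}.$$
Since $\mathfrak a^{-2}$ has covolume $\sqrt D/N\mathfrak a^2$, it follows that $\mathcal P_0$ is a cusp form with $A_{\mathcal P_0}(w)=x_w-(\mathsf Kx)_w$.

Unfolding $\langle F,\mathcal P_s\rangle$ and letting $s\to0$ shows that $\langle F,\mathcal P_0\rangle$ is a constant times $\sum\langle A_F(w),x_w\rangle$. This vanishes for all $F$, and so $\mathcal P_0=0$. ∎

### 4.2. Estimates

Let $\Omega\subset\mathcal W$ be the set of weights of width less than $60$. From now on we regard $\mathsf K$ as an operator on the Hilbert space $\bigoplus_{w\in\Omega}E_w$. Let $\mathsf K_{\mathfrak c}$ be the part of (4.1) with a given $\mathfrak c$, and let $x^{\mathfrak b}$ be the part of $x$ at the cusp $\mathfrak b$. Put
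$$\omega(\mathfrak c)=\tau(\mathfrak c_1)^{3/2}N\mathfrak c_1^{-9/8}N\mathfrak c_2^{-1}.$$
At most two primes lie over each rational prime. Expanding as an Euler product, we therefore find
$$\sum_{\mathfrak c}\omega(\mathfrak c)N\mathfrak c^{1/16}\ll N\mathfrak n^{1/2}.\tag{4.2}$$

**Lemma 4.3.** *Let $w\in\Omega$ belong to the cusp $\mathfrak a$, and let $\mathfrak b$ be the representative for which $\mathfrak{abc}$ is principal. Then*
$$\|(\mathsf K_{\mathfrak c}x)_w\|\ll N\mathfrak n^{-1}\,\omega(\mathfrak c)\,D^{-3/4}\,n(w)^{1/2}\,\|x^{\mathfrak b}\|.\tag{4.3}$$
*Consequently:*

*i) $\|\mathsf K\|\ll N\mathfrak n^{-1/2}$.*

*ii) $\sum_{N\mathfrak c>L}\|\mathsf K_{\mathfrak c}\|\ll L^{-1/16}$.*

*iii) The restriction of $\mathsf Kx$ to the weights with $n(w)<\eta D$ has norm $O(\eta^{1/4}\|x\|)$.*

*Proof.* For $w,w'\in\Omega$ we have
$$\alpha_1\alpha_2=\frac{16\pi^2\sqrt{n(w)n(w')}}{D\,N\mathfrak n\,N\mathfrak c}\ll1.\tag{4.4}$$
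Moreover $|J_3(\alpha_1)J_1(\alpha_2)|\le\alpha_1\alpha_2\min(\alpha_1^2,\alpha_1^{-1})$. As $c$ runs over the generators of $\mathfrak{abc}$ up to sign, $\alpha_1$ runs over a geometric progression of ratio at least $(1+\sqrt5)/2$. The sum of the absolute values of the Bessel factors is therefore $O(\alpha_1\alpha_2)$.

Summing the second estimate of Lemma 2.4 over $\mathfrak g\mid\mathfrak c_1$ gives, for $w'$ running over the weights of $\Omega$ at the cusp $\mathfrak b$,
$$\sum_{w'}n(w')\,N(\mathfrak m_{w'}+\mathfrak c_1)\ll\tau(\mathfrak c_1)N\mathfrak c_1^{3/4}D^{3/2}.$$
Now (4.3) follows from Lemma 4.1 and the Cauchy–Schwarz inequality.

For fixed $\mathfrak c$, the map $\mathfrak a\mapsto\mathfrak b$ is a bijection. So i)–iii) follow by summing the square of (4.3) over $w$ with Lemma 2.4, and then summing the resulting norms over $\mathfrak c$ with (4.2). ∎

### 4.3. Vanishing of relations

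**Theorem 4.4.** *There are absolute constants $n_0\ge2400$, $\eta_0\in(0,1]$ and $D_0$ with the following property. A relation $x$ supported on narrow weights is zero in each of these cases:*

*i) $N\mathfrak n\ge n_0$.*

*ii) $D\ge D_0$, and every $w$ with $x_w\ne0$ and $n(w)\ge\eta_0D$ is of ray type.*

*Proof.* Case i) follows from Proposition 4.2 and Lemma 4.3 i). For ii), we may thus assume that $N\mathfrak n<n_0$. Let $\eta\in(0,1]$, let $L$ be a positive integer, and suppose that $x$ is a relation of norm one satisfying the support condition with $\eta$ in place of $\eta_0$. Below, $o(1)$ denotes a quantity tending to zero as $D\to\infty$ with $\eta$ and $L$ fixed. We argue in three steps.

STEP I: We reduce to the rays. Let $\mathcal V\subset\mathcal W$ be the set of primitive weights $v$ with $n(v)\le225/\eta$. We parametrize the multiples of $v$ by
$$y(kv)=k\,n(v)/\sqrt D=\tfrac12\mathrm{wd}_v(kv).$$
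Let $\Omega'\subset\Omega$ be the set of $kv$ with $v\in\mathcal V$ and $y(kv)<30$. Let $x'$ be the restriction of $x$ to $\Omega'$.

By (3.2), the family $x-x'$ is supported on weights with $n(w)<\eta D$. Since $x=\mathsf Kx$, Lemma 4.3 iii) gives $\|x-x'\|\ll\eta^{1/4}$.

If $v'$ is not parallel to $v$, then $\mathrm{wd}_{v'}(kv)\ge k$. Hence, for large $D$, the weight $kv$ is wide when $y(kv)\ge15$. Thus $x'$ vanishes for $15\le y<30$.

STEP II: We discard the oscillating terms. Consider a term of (4.1) with $w=kv$ and $w'=k'v'$ in $\Omega'$, and with $N\mathfrak c\le L$. Put
$$\xi=D\,N(\mathfrak{nc})^2\,vv'/c^2.$$
This is a totally positive element of $\mathcal O$ of norm $O_{\eta,L}(1)$, and $(\alpha_1/\alpha_2)^2=\xi_1/\xi_2$.

If $\alpha_1\ne\alpha_2$, then $|\xi_1-\xi_2|\ge\sqrt D$, and so the larger of $\xi_1/\xi_2$ and $\xi_2/\xi_1$ is $\gg_{\eta,L}D$. By (4.4), it follows that
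$$|J_3(\alpha_1)J_1(\alpha_2)|\le\min(\alpha_1,\alpha_2)\ll_{\eta,L}D^{-1/4}.$$
The same bound holds for the sum over all such generators $c$, which is dominated by two geometric series. Each cusp carries $O_\eta(\sqrt D)$ weights of $\Omega'$, and $\|S(w,w';c)\|\le N\mathfrak c$. These terms therefore define an operator of norm $o(1)$.

Let $\mathsf K^0$ be the operator on families supported in $\Omega'$ formed by the terms with $N\mathfrak c\le L$ and $\alpha_1=\alpha_2$. Using Step I and Lemma 4.3, we obtain
$$\|x'\|=1+O(\eta^{1/4}),\qquad\|x'-\mathsf K^0x'\|=O(\eta^{1/4}+L^{-1/16})+o(1).\tag{4.5}$$

STEP III: We use analytic continuation along the rays. In $\mathsf K^0$ the Bessel factor is $\mathcal J(\alpha_1\alpha_2)$, where $\mathcal J(u)=J_3(\sqrt u)J_1(\sqrt u)$. This function is entire, and it is $O(|u|)$ on bounded sets.

For $w=kv$ we have $n(w)=y^2D/n(v)$, so that $\alpha_1\alpha_2$ is a constant multiple of $y$. The condition $\alpha_1=\alpha_2$ does not depend on $k$. The sum $S(kv,w';c)$ depends only on the class of $k$ modulo $q=L!\,N\mathfrak n$. Hence there are entire functions $\Phi_{v,j}:\mathbb C\to E$, for $v\in\mathcal V$ and $j\in\mathbb Z/q$, with
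$$(\mathsf K^0x')_{kv}=\Phi_{v,j}(y(kv))\quad\text{whenever }k\equiv j\bmod q.$$

The proof of (4.3) bounds the part of $\Phi_{v,j}$ with a given $\mathfrak c$, on the disc $|y|\le60$, by
$$O\big(\omega(\mathfrak c)D^{-1/4}n(v)^{-1/2}\|x^{\mathfrak b}\|\big).$$
Let $h_v=q\,n(v)/\sqrt D$ be the spacing of the points $y(kv)$ in one residue class. At each cusp we have $\sum_vn(v)^{-2}\ll1$. Together with (4.2), this gives
$$\sum_{v,j}h_v^{-1}\sup_{|y|\le60}\|\Phi_{v,j}(y)\|^2\ll1,\tag{4.6}$$
with a constant independent of $\eta$, $L$ and $D$.

Thus $\Phi=(h_v^{-1/2}\Phi_{v,j})_{v,j}$ is a holomorphic function with values in a Hilbert space, and it is bounded on $|y|\le60$ by an absolute constant. By Cauchy's estimate and (4.6), we may replace the sums $\sum\|(\mathsf K^0x')_{kv}\|^2$ over an interval of values of $y$ by integrals of $\|\Phi\|^2$, with error $O(\max h_v)=o(1)$. Step I and (4.5) then give
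$$\int_0^{15}\|\Phi\|^2\,dy=1+O(\delta)+o(1),\qquad\int_{15}^{30}\|\Phi\|^2\,dy=O(\delta)+o(1),$$
where $\delta=\eta^{1/4}+L^{-1/16}$.

If ii) failed for every choice of $\eta_0$ and $D_0$, we would obtain a sequence of such functions $\Phi_i$ for which these integrals tend to $1$ and $0$. Choose $y_i\in[0,15]$ and unit vectors $e_i$ with $|\langle\Phi_i(y_i),e_i\rangle|\ge1/5$. By Montel's theorem, a subsequence of $\langle\Phi_i,e_i\rangle$ converges locally uniformly on $|y|<60$. The limit is a non-zero holomorphic function vanishing on $[15,30]$, which is absurd. ∎

## 5. Deformations of Hilbert modular surfaces

We compare deformations of $X$ with deformations of its cusps in §5.1. We then prove Theorem B in §5.2 and Theorem A in §5.3.

### 5.1. From local to global deformations

A tangent vector to $\mathrm{Def}(X)$ restricts to a locally trivial deformation of $Y$, that is, to a class in $H^1(Y,\Theta)$. This restriction is injective because $X$ has depth two at the cusps. By gluing, its image consists of the classes whose restriction $\theta_p$ near each cusp $p$ lies in $T^1$. The group $H^1(Y,\Theta)$ is computed by $\Gamma(\mathfrak n)$-invariant Dolbeault forms on $\mathbb H^2$.

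The next lemma is the argument of [MS], carried out for $L^2$ forms.

**Lemma 5.1.** *If $\theta\in H^1(Y,\Theta)$ satisfies $\theta_p=0$ for every cusp $p$, then $\theta=0$.*

*Proof.* We can represent $\theta$ by a form with compact support. The tangent bundle splits as $\Theta_1\oplus\Theta_2$, and by symmetry it suffices to treat $\Theta_1$. For the complete product metric, the Laplacian is a sum $\square_1+\square_2$ of non-negative operators along the two factors.

The bundle $\Theta_1$ has constant negative curvature along the first factor. So $\square_1$ has a positive lower bound on sections of $\Theta_1$, and also on multiples of $d\bar z_2$. The first bound shows that $\bar\partial$ has closed range on $L^2$ sections. Hence $\theta=\bar\partial u+\varphi$, with $u$ smooth and $\varphi$ an $L^2$ harmonic form. The second bound shows that $\varphi=\varphi_1\,d\bar z_1\otimes\partial/\partial z_1$.

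The bundle containing $\varphi$ is flat along the second factor, so $\square_2\varphi=0$ implies that $\varphi_1$ is independent of $z_2$. Then $\varphi$ is a Beltrami differential on $\mathbb H$ which is invariant under a dense subgroup of $\mathrm{SL}_2(\mathbb R)$. It is invariant under all rotations, and so it is zero. ∎

Write $b_{p,w}(\mu)=b^{1}_{p,w}\mu_1+b^{2}_{p,w}\mu_2$ for the coefficients of $\theta_p$. Let $a_{f,p}(w)$ denote the Fourier coefficients of a cusp form $f$ at $p$.

**Lemma 5.2.** *Let $(\theta_p)$ be classes near the cusps, each with finite support modulo $V$. They come from a class in $H^1(Y,\Theta)$ if and only if*
$$\sum_p\mathrm{vol}(\mathbb R^2/M_p)\sum_{w\in\Lambda_p^+/V}b^{j}_{p,w}\,a_{f,p}(w)=0\tag{5.1}$$
*for $j=1$ and all cusp forms $f$ of weight $(4,2)$, and for $j=2$ and all cusp forms $f$ of weight $(2,4)$.*

*Proof.* We have an exact sequence
$$H^1(Y,\Theta)\to\bigoplus_p\varinjlim_R H^1(U_p,\Theta)\to H^2_c(Y,\Theta)=H^2(X,\Theta_X).$$
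By Serre duality, the last space is dual to $\mathrm{Hom}(\Theta_X,\omega_X)$. This is the space of invariant holomorphic tensors
$$(f_1\,dz_1+f_2\,dz_2)\otimes dz_1\wedge dz_2 .$$
Here $f_1$ and $f_2$ are modular forms of weights $(4,2)$ and $(2,4)$. They are cuspidal because these weights are not parallel.

Contracting such a tensor with $\theta_p$ gives a closed $(2,1)$-form on $U_p$. By Stokes' theorem, the duality pairing is, up to sign, the sum of the integrals of these forms over the links of the cusps. A link is the mapping torus of $\varepsilon$ acting on $\mathbb R^2/M$. So the class represented by $g\,dz_1\wedge dz_2$, with $g\in A$, has integral $\mathrm{vol}(\mathbb R^2/M)I_0(g)$, up to a universal sign. Taking the constant term of the contraction gives (5.1). ∎

### 5.2. First-order deformations at level one

**Theorem 5.3.** *For every real quadratic field $K$, the tangent space of $\mathrm{Def}(X_K(\mathcal O))$ is non-zero.*

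*Proof.* At the cusp $\infty$ we have $\Lambda=\mathfrak d^{-1}$, and every weight has trace at least one. The weights of trace one are the numbers $(1+r/\sqrt D)/2$ with $|r|<\sqrt D$ and $r\equiv D\bmod2$. Summing over these weights, define
$$\theta_\infty=\sum_{\mathrm{tr}\,w=1}z^{-w}\,\partial_{\,w\wedge(\cdot)} .$$
For such a $w$, the coefficient $b_w$ is a positive multiple of $w\wedge(\cdot)$. Hence the class $\theta_\infty$ is non-zero.

A function $g$ at the cusp has its exponents in $\Lambda^+\cup\{0\}$. The exponents of $\theta_\infty g$ therefore have non-negative trace, and so none of them is totally negative. The constant term of $\theta_\infty g$ vanishes because $w\wedge w=0$. By Lemma 2.2, we conclude that $\theta_\infty\in T^1$. At the other cusps we set $\theta_p=0$.

Let $f$ have weight $(4,2)$ or $(2,4)$. Its restriction to the diagonal is a cusp form of weight $6$ for $\mathrm{SL}_2(\mathbb Z)$, and so it vanishes. The restrictions of $\partial f/\partial z_1$ and $\partial f/\partial z_2$ are then cusp forms of weight $8$, and they vanish as well. Their first Fourier coefficients give
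$$\sum_{\mathrm{tr}\,w=1}w_1\,a_{f,\infty}(w)=\sum_{\mathrm{tr}\,w=1}w_2\,a_{f,\infty}(w)=0.$$
This is (5.1), and so $\theta_\infty$ extends to a first-order deformation of $X$. ∎

### 5.3. The rigidity theorem

**Theorem 5.4.** *The surface $X_K(\mathfrak n)$ is infinitesimally rigid if $N\mathfrak n\ge n_0$. It is rigid for all but finitely many pairs $(K,\mathfrak n)$.*

*Proof.* By Lemma 2.1, we may assume (2.1) in both statements. Let $\theta$ be a tangent vector to $\mathrm{Def}(X)$. By Proposition 3.2, each $\theta_p$ is supported on narrow weights, and by Lemma 5.2 the equation (5.1) holds for $j=1$.

We rewrite this equation in the notation of §4. The space $E_w$ has one coordinate for each coset in $G$ of the image of $g_{\mathfrak a}T_{\mathfrak a}g_{\mathfrak a}^{-1}$. These cosets correspond to the pairs consisting of a cusp $p$ of $X$ over $\mathfrak a$ and a class $u^2\in(\mathcal O^\times)^2/V$. The corresponding coordinate of $A_F(w)$ is a non-zero constant times $a_{f,p}(u^2w)$. Thus (5.1) defines a relation $x$ whose coordinates are non-zero multiples of the complex conjugates of the $b^1_{p,w}$.

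If $x=0$, then all $b^1_{p,w}$ vanish. Since $b_{p,w}(w)=0$ by (2.2), all $b_{p,w}$ vanish, and then $\theta=0$ by Lemmas 2.2 and 5.1. Theorem 4.4 i) now proves the first statement.

Only finitely many pairs have both $N\mathfrak n$ and $D$ bounded, so it remains to prove rigidity for large $D$. Suppose that $\mathrm{Def}(X)$ has positive dimension, and embed it in its tangent space. It contains a non-constant arc $t\mapsto t^k\theta+O(t^{k+1})$ with $\theta\ne0$. The quadratic parts of the equations of $\mathrm{Def}(X)$ vanish at $\theta$. Hence $\theta$ extends to a deformation of $X$ over $\mathbb C[t]/(t^3)$, and so does each $\theta_p$.

By Theorem 3.6 with $\eta=\eta_0$, the relation $x$ satisfies the hypothesis of Theorem 4.4 ii) once $D$ is large enough. So $x=0$ and $\theta=0$, which is a contradiction. ∎

**Corollary 5.5.** *For all but finitely many $K$, the space $\mathrm{Def}(X_K(\mathcal O))$ is a non-reduced point. For all but finitely many pairs $(K,\mathfrak n)$ with $N\mathfrak n\ge4$, the surface $X_K(\mathfrak n)$ is not smoothable, and it is an isolated point of the moduli space of stable surfaces.*

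*Proof.* The first statement combines Theorems 5.3 and 5.4. If $N\mathfrak n\ge4$, then $X$ has only cusp singularities, which are Gorenstein and log canonical. Its canonical bundle is the ample bundle of modular forms of weight $(2,2)$. So $X$ is stable in the sense of [KSB], and Theorem 5.4 applies. ∎
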